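\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wsat}{\mathrm{wsat}}

\title{Weak saturation of large complete bipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} The weak saturation number $\wsat(n,F)$ is the least size of an $F$-free graph on $n$ vertices that can be completed to $K_n$ edge by edge, with every added edge lying in a new copy of $F$. For $3\le s\le t$, Akhmejanova, Vorobyev, and Zhukovskii found $\wsat(s+t+1,K_{s,t})$ exactly when $s=t$ or $\gcd(s,t)=1$, and to within $1$ otherwise. We give a short proof of these results, in which one counting identity in a fixed graph replaces their evolving auxiliary hypergraph. We also show that $0\le\wsat(s+t+j,K_{s,t})-\binom{s+t-1}{2}\le\binom{j+2}{2}$. For $j\ge2$, this improves their lower bounds and corrects their upper bound.

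\section{Introduction}

Given a graph $F$, call an $F$-free graph on $n$ vertices \emph{weakly $F$-saturated} if its non-edges can be inserted in some order so that each of them, once inserted, lies in a copy of $F$. The smallest number of edges in such a graph is denoted by $\wsat(n,F)$. The problem goes back to Bollob\'as~\cite{Bol}. For cliques it was solved by algebraic methods, see Lov\'asz~\cite{Lov}, Frankl~\cite{Fra}, Alon~\cite{Alon}, and Kalai~\cite{Kalai}.

Less is known about complete bipartite graphs. Kalai~\cite{Kalai} showed that $\wsat(n,K_{s,s})=(s-1)(n+1-s/2)$ for $n\ge4s-4$, and Kronenberg, Martins, and Morrison~\cite{KMM} weakened this condition to $n\ge 3s-3$. Miralaei, Mohammadian, and Tayfeh-Rezaie~\cite{MMT} settled the case of $K_{2,t}$. They also treated the smallest meaningful number of vertices: $\wsat(s+t,K_{s,t})$ equals $\binom{s+t-1}{2}$ for coprime $s,t$, and is larger by $1$ otherwise.

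The next case, $n=s+t+1$, is the subject of the two main theorems of Akhmejanova, Vorobyev, and Zhukovskii~\cite{AVZ}. Our purpose is to give a simpler, self-contained proof of both.

\begin{theorem}[\cite{AVZ}]\label{th:1}
If $s\ge3$, then
\[
\wsat(2s+1,K_{s,s})=\binom{2s+1}{2}-(4s-4).
\]
\end{theorem}

\begin{theorem}[\cite{AVZ}]\label{th:2}
If $t>s\ge3$, then
\[
2s+2t-3\le\binom{s+t+1}{2}-\wsat(s+t+1,K_{s,t})\le 2s+2t-2,
\]
and the second inequality is an equality when $\gcd(s,t)=1$.
\end{theorem}

Larger $n$ are considered in~\cite[Theorem 1.3]{AVZ}, partly by means of a theorem of Bernshteyn and Kostochka~\cite{BK} on highly connected subgraphs. For such $n$ we prove the following, by an argument independent of the rest of the paper's lower bounds.

\begin{theorem}\label{th:3}
If $3\le s\le t$ and $j\ge0$, then
\[
\binom{s+t-1}{2}\le\wsat(s+t+j,K_{s,t})\le\binom{s+t-1}{2}+\binom{j+2}{2}.
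\]
\end{theorem}

This implies both lower bounds in~\cite[Theorem 1.3]{AVZ}. It also shows that the upper bound stated there fails when $t-s$ is large, see Remark~\ref{rm:compare}.

\paragraph{The method: deficiency and splitting.} As in~\cite{MMT,AVZ}, we pass to the complement $G$ of a weakly saturated graph, whose edges are erased one at a time. The proof in~\cite{AVZ} attaches a hyperforest to every stage of this process. A semi-invariant of the hyperforests gives $|E(G)|\le 2n-3$, and most of the work is a case analysis of their evolution, which saves three more edges when $s=t$ and one more when $s<t$.

We keep $G$ fixed and measure a vertex set $U$ by its \emph{deficiency}, the difference between $2|U|-3$ and the number of edges in $U$. This is the count familiar from Laman's theorem~\cite{Laman}, although no rigidity theory is needed. We choose a few sets and look only at the first edge erased inside them. A single identity then expresses their deficiencies through those of their pieces. Two such steps and two short lemmas give the lower bound in Theorem~\ref{th:1}. For Theorem~\ref{th:2}, we apply one step to a minimal configuration.

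Several ingredients have precursors. The first erased edge of a subgraph is used in both~\cite{MMT} and~\cite{AVZ}, and an induction over the pieces of a vertex set appears in~\cite{AVZ} for $j=2$. Our Lemma~\ref{lm:two} is a counterpart of~\cite[Lemma 3.1]{AVZ}, and the configurations in Lemma~\ref{lm:star} and Section~\ref{sc:2lower} are related to the hyperstars of that paper. The graph that we use for coprime $s,t$ is also taken from~\cite{AVZ}.

\paragraph{Organisation.} Section~\ref{sc:pre} contains the identity and a lemma needed for both main theorems. Sections~\ref{sc:1},~\ref{sc:2}, and~\ref{sc:3} contain the proofs of Theorems~\ref{th:1},~\ref{th:2}, and~\ref{th:3}. Section~\ref{sc:further} comments on what remains open.

\section{Erase process and deficiency}\label{sc:pre}

Throughout, $3\le s\le t$. Until Section~\ref{sc:3}, all graphs have the same vertex set $V$ of size $n=s+t+1$. We write $U+v$ for $U\cup\{v\}$ and $U-v$ for $U\setminus\{v\}$.

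\subsection{Erase process}

A \emph{cut} $(A,B,w)$ is a partition of $V$ into two \emph{sides} $A,B$, of sizes $s$ and $t$ in either order, and a \emph{closed} vertex $w$. An edge \emph{crosses} the cut if it joins $A$ to $B$. An edge may be \emph{erased} from a graph if it is the only edge crossing some cut. Following~\cite{AVZ}, we call a graph \emph{erasable} if all its edges can be erased one after another.

\begin{claim}\label{cl:compl}
The largest number of edges in an erasable graph equals $\binom n2-\wsat(n,K_{s,t})$.
\end{claim}

\begin{proof}
Erasing an edge is the same as adding it to the complement so as to complete a copy of $K_{s,t}$. It remains to note that a largest erasable graph has a $K_{s,t}$-free complement. Otherwise some cut is crossed by no edge, and adding one crossing edge gives a larger erasable graph.
\end{proof}

Every spanning subgraph of an erasable graph is erasable: erase its edges in the same order, using the same cuts.

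\subsection{The splitting identity}

Fix an erasable graph $G$. For a non-empty set $U\subseteq V$, define its \emph{deficiency} by
\[
\delta(U)=2|U|-3-|E(G[U])|.
\]
In particular, a single vertex has deficiency $-1$.

Given a cut $(A,B,w)$, let $\varepsilon(U)$ be the number of crossing edges of $G[U]$, and call $c(U)=\delta(U)+\varepsilon(U)$ the \emph{cost} of $U$. The cut \emph{splits} $U$ if $U$ meets both sides. The \emph{pieces} of $U$ are then $U\setminus A$ and $U\setminus B$. They share the vertex $w$ if $w\in U$ and are disjoint otherwise, and every non-crossing edge of $G[U]$ lies in exactly one of them. Hence, for every split set $U$,
\begin{equation}\label{eq:split}
c(U)=\delta(U\setminus A)+\delta(U\setminus B)+
\begin{cases}1,&w\in U,\\ 3,&w\notin U.\end{cases}
\end{equation}

Now let $\mathcal U$ be a family of sets, any two of which share at most one vertex, and suppose that some member spans an edge. The union of the graphs $G[U]$, $U\in\mathcal U$, is erasable, so exactly one of its edges crosses some cut. We call such a cut a \emph{witness} for $\mathcal U$. For a witness,
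\begin{equation}\label{eq:witness}
\sum_{U\in\mathcal U}c(U)=1+\sum_{U\in\mathcal U}\delta(U).
\end{equation}

\begin{lemma}\label{lm:cost}
If $|U|\ge2$, then $\delta(U)\ge0$. Moreover, if a cut $(A,B,w)$ splits $U$, then
\begin{enumerate}
\item $c(U)\ge1$;
\item $c(U)\ge2$, provided that $w\notin U$ and $|U|\ge3$;
\item $c(U)\ge3$, provided that $w\notin U$ and neither piece is a single vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|U|$. Pieces are proper subsets of $U$, so a piece has non-negative deficiency unless it is a single vertex, which can happen only when $w\notin U$. Thus 1--3 follow from~\eqref{eq:split}. If $U$ spans no edge, then $\delta(U)>0$. Otherwise a witness for $\{U\}$ splits $U$, and $\delta(U)=c(U)-1\ge0$.
\end{proof}

So $|E(G)|\le2n-3$. For the lower bounds in Theorems~\ref{th:1} and~\ref{th:2} we must show that $\delta(V)\ge3$ and $\delta(V)\ge1$, respectively.

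\subsection{Sets with a common vertex}

\begin{lemma}\label{lm:star}
Let $v\in V$ and $2\le m\le s$. Suppose that $V-v$ is partitioned into non-empty parts $P_1,\dots,P_r$ of size at most $m$, and let $\sigma=\sum_i\delta(P_i+v)$. Then $\sigma\ge1$. If $m<s$, then $\sigma\ge2$.
\end{lemma}

\begin{proof}
Take a counterexample with $r$ as large as possible. Since $\sigma\le1$, some set $P_i+v$ spans an edge. Let $(A,B,w)$ be a witness for the family of all $P_i+v$. If $w=v$, replace the part $P_i$ containing the crossing edge by $P_i\cap A$ and $P_i\cap B$. By~\eqref{eq:split}, this does not change $\sigma$, contrary to the choice of $r$.

So we may assume that $v\in B$. Whenever $P_i$ meets $A$, the set $P_i+v$ is split. By Lemma~\ref{lm:cost}, its cost is at least $1$, and can equal $1$ only if $w\in P_i$ or $|P_i|=1$. The total cost is $\sigma+1\le2$, so there are two possibilities.
\begin{itemize}
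\item $A$ lies in a single part. This part has size $s$ and avoids $w$, so $m=s$ and $\sigma=1$.
\item $A$ meets exactly two parts, each of cost $1$, so $\sigma=1$. At most one of them contains $w$. Hence one is a single vertex and the other has at most $m-1$ vertices in $A$. This gives $s\le|A|\le m$, so $m=s$.
\end{itemize}
In neither case do we have a counterexample.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sc:1}

\subsection{Upper bound}

A \emph{fan} consists of a path and one more vertex, the \emph{apex}, adjacent to the whole path. A fan on $k\ge2$ vertices has $2k-3$ edges. The next claim does not require $s=t$.

\begin{claim}\label{cl:fan}
Let $U$ and $Z$ be disjoint sets, each a union of components of a graph. If $U$ induces a subgraph of a fan and $|Z|\in\{s-1,t-1\}$, then all edges in $U$ can be erased.
\end{claim}

\begin{proof}
While $U$ spans an edge, let $x$ be the first non-isolated vertex along the path of the fan, and let $y$ be a neighbour of $x$. The degree of $x$ is at most $2$. Close its other neighbour or, if there is none, any vertex outside $Z\cup\{x,y\}$. Take $Z+x$ as a side. Then $\{x,y\}$ is the only crossing edge.
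\end{proof}

Let $s=t$, and take two disjoint fans on $s-1$ and $s+2$ vertices. Together they have $4s-4$ edges. Erase the larger fan, with the smaller one as $Z$. Then erase the smaller fan, with $s-1$ isolated vertices as $Z$. By Claim~\ref{cl:compl}, the upper bound follows.

\subsection{Lower bound}

Let $s=t$ and let $G$ be erasable. We need one more lemma.

\begin{lemma}\label{lm:two}
Let $S,T\subseteq V$ be disjoint and $|S|=s$. Then $\delta(S)+\delta(T)$ is at least $1$ if $|T|=s$, and at least $2$ if $|T|=s+1$.
\end{lemma}

\begin{proof}
We may assume that $S$ or $T$ spans an edge. Take a witness for $\{S,T\}$, with closed vertex $w$. One of the two sets avoids $w$. So if both are split, their total cost is at least $3$, and we are done by~\eqref{eq:witness}.

Otherwise the crossing edge lies in one set $U\in\{S,T\}$, and the other set $U'$ is not split. Then some side contains $U'-w$ together with an end $z$ of the crossing edge. As this side has $s$ vertices, we get $|U'|=s$ and $w\in U'$, and the pieces of $U$ are $\{z\}$ and $U-z$. By~\eqref{eq:split},
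\[
\delta(U)=\delta(U-z)+1\ge1.
\]
This proves the first assertion. If $|T|=s+1$, then $U=T$, and the first assertion, applied to $S$ and $T-z$, gives the second.
\end{proof}

\begin{proposition}
If $s=t$, then $\delta(V)\ge3$, that is, $|E(G)|\le4s-4$.
\end{proposition}

\begin{proof}
We may assume that $G$ has at least two edges. Let $(A,B,v)$ be a witness for $\{V\}$. By~\eqref{eq:split}, $\delta(V)=\delta(A+v)+\delta(B+v)$. Let $(C,D,w)$ be a witness for $\{A+v,B+v\}$. From now on, pieces and costs refer to this second cut. By~\eqref{eq:witness}, it suffices to show that
\[
c(A+v)+c(B+v)\ge4.
\]

Suppose first that $w=v$. Then $\{C,D\}\ne\{A,B\}$, since an edge inside $A$ or $B$ crosses the second cut. All four sides have size $s$, so the sets $A\cap C$, $A\cap D$, $B\cap C$, $B\cap D$ are non-empty and have size at most $s-1$. By~\eqref{eq:split}, the total cost is $2+\sigma$, where $\sigma$ is the sum from Lemma~\ref{lm:star} for these four parts. That lemma gives $\sigma\ge2$.

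Now let $w\ne v$. By symmetry, assume that $w\in B$ and $v\in C$. Put $k=|A\cap D|$. Then $s-k=|B\cap D|\le s-1$, so $k\ge1$. The set $A+v$ avoids $w$ and has pieces of sizes $k$ and $s+1-k$.
\begin{enumerate}
\item If $2\le k\le s-1$, then $c(A+v)\ge3$. Also $c(B+v)\ge1$, since $B+v$ is split.
\item If $k=s$, then the pieces of $A+v$ are $A$ and $\{v\}$. The total cost is $2+\delta(A)+\delta(B+v)$, which is at least $4$ by Lemma~\ref{lm:two}.
\item If $k=1$, then the pieces of $A+v$ are a single vertex and a set $S$ of size $s$, and the pieces of $B+v$ are $B$ and $\{v,w\}$. The total cost is at least $3+\delta(S)+\delta(B)$, which is at least $4$ by Lemma~\ref{lm:two}.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{sc:2}

\subsection{Upper bound}

Let $s<t$. Take a fan on a set $S$ of size $s$, and a disjoint fan $T$ with apex $a$ and path $(a_0,\dots,a_{t-1})$. Join $S$ to $T$ by two edges with distinct ends in $T$. The resulting graph $G$ has $2s+2t-2$ edges. Let $G'$ be $G$ without the edge $\{a_{s-2},a_{s-1}\}$. We show that $G'$ is always erasable, and that $G$ is erasable if $\gcd(s,t)=1$.

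In both graphs, the two joining edges can be erased first, with $S$ as a side. Close the end in $T$ of one of them to erase the other. Then erase the remaining one, closing any vertex of $T$ that it avoids.

\subsubsection{The graph $G'$}

Put $P=\{a_0,\dots,a_{s-2}\}$. For $i=s-1,\dots,t-2$ in turn, erase $\{a_i,a_{i+1}\}$ by closing $a$ and taking $P+a_i$ as a side. Next, for each $i\ge s-1$, erase $\{a,a_i\}$ by closing a vertex $w\in S$ and taking $(S-w)+a_i$ as a side.

We are left with fans on $P+a$ and on $S$, and with $t-s+1$ isolated vertices. By Claim~\ref{cl:fan}, the first fan can be erased with $Z$ consisting of $S$ and $t-s-1$ isolated vertices, and then the second one with $Z=P$.

\subsubsection{The graph $G$ when $\gcd(s,t)=1$}

Read indices modulo $t$, and call $i$ a \emph{gap} if $a_{i-1}$ and $a_i$ are not adjacent. Initially $0$ is a gap. If $i$ is a gap and $i+s$ is not, close $a$ and take $\{a_i,\dots,a_{i+s-1}\}$ as a side. This erases $\{a_{i+s-1},a_{i+s}\}$. Thus $s,2s,3s,\dots$ become gaps in turn. Since $\gcd(s,t)=1$, so does $s-1$. At that point the graph is a subgraph of $G'$, and hence is erasable.

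\subsection{Lower bound}\label{sc:2lower}

Suppose that some erasable graph has $\delta(V)=0$. Call a set of deficiency $0$ \emph{tight}; such a set has at least two vertices. Call a tight set $K$ a \emph{core} if $V\setminus K$ can be partitioned into sets $P_1,\dots,P_r$ of size $s$ so that each $P_i+v_i$ is tight for some $v_i\in K$. The vertices $v_i$ need not be distinct, and we allow $r=0$. In particular, $V$ is a core. Choose a smallest core $K$.

Let $\mathcal U$ consist of all sets $P_i+v_i$, together with $K$ if $|K|\ge3$. Let $(A,B,w)$ be a witness for $\mathcal U$, with $|A|=s$. By~\eqref{eq:witness}, the total cost is $1$. So, by Lemma~\ref{lm:cost}, exactly one member $U\in\mathcal U$ is split, and $w\in U$. By~\eqref{eq:split}, both pieces of $U$ are tight. Moreover,
\begin{equation}\label{eq:miss}
A\text{ is disjoint from every set }P_i+v_i\text{ other than }U.
\end{equation}
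Indeed, such a set is not split and has $s+1$ vertices. If it met $A$, it would equal $A+w$, and so would share two vertices with $U$.

Suppose that $U=K$. By~\eqref{eq:miss}, $A$ is a subset of $K$ that contains no $v_i$. The pieces $K\setminus A$ and $A+w$ are tight. Hence $K\setminus A$ is a smaller core, with the new part $A$ attached at $w$, a contradiction.

So we may assume that $U=P_1+v_1$. Two of its $s+1$ vertices lie outside $A$, namely $w$ and a vertex of $B$. Therefore $A\not\subseteq U$, and by~\eqref{eq:miss} $A$ meets $K-v_1$. In fact $A\supseteq K-v_1$. This is clear if $|K|=2$, and otherwise it holds because $K$ is not split and $w\notin K-v_1$. Thus $|K-v_1|\le s$, and~\eqref{eq:miss} forces $v_i=v_1$ for all $i$. Now $K-v_1,P_1,\dots,P_r$ partition $V-v_1$ into parts of size at most $s$, each of which becomes tight when $v_1$ is added. This contradicts Lemma~\ref{lm:star}.

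Hence $\delta(V)\ge1$, that is, every erasable graph has at most $2n-4=2s+2t-2$ edges. \qed

\section{Proof of Theorem~\ref{th:3}}\label{sc:3}

Here $n=s+t+j$, and a cut has $j$ closed vertices. Claim~\ref{cl:compl} holds with the same proof.

\subsection{Upper bound}

Put $d=j+1$. On an ordered set of $k$ vertices, join each vertex to the $d$ preceding ones, or to all preceding ones if there are fewer. This graph has at least $dk-\binom{d+1}{2}$ edges. In any subgraph with an edge, the last non-isolated vertex has degree at most $d$.

Take two disjoint graphs of this kind, on a set $Z$ of size $s-1$ and on the other $t+j+1$ vertices. Suppose that $x\notin Z$ has degree at most $d$ and that $y$ is a neighbour of $x$. Close $j$ vertices outside $Z\cup\{x,y\}$, including all other neighbours of $x$, and take $Z+x$ as a side. This erases $\{x,y\}$. In this way we erase all edges outside $Z$. The edges in $Z$ are then erased similarly, with $s-1$ isolated vertices in the role of $Z$. Therefore
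\[
\wsat(n,K_{s,t})\le\binom n2-dn+2\binom{d+1}{2}=\binom{s+t-1}{2}+\binom{j+2}{2}.
\]

\subsection{Lower bound}

We use Kalai's linear algebraic method~\cite{Kalai}, with the vectors that define the wedge power matroid studied in~\cite{BDGGL}. Assign to the vertices vectors $u_x\in\mathbb R^{s+t-1}$, any $s+t-1$ of which are linearly independent. Assign to a pair $\{x,y\}$ the vector $u_x\wedge u_y$, whose sign is irrelevant. For a copy of $K_{s,t}$ with parts $A,B$, there are non-zero coefficients such that $\sum_{x\in A}\lambda_xu_x=\sum_{y\in B}\lambda_yu_y$. The wedge product of two equal vectors vanishes, so
\[
\sum_{x\in A,\,y\in B}\lambda_x\lambda_y\,u_x\wedge u_y=0.
\]
Thus an edge that completes a copy of $K_{s,t}$ never enlarges the span of the vectors already present. The edges of a weakly saturated graph must therefore span $\bigwedge^2\mathbb R^{s+t-1}$, which has dimension $\binom{s+t-1}{2}$. \qed

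\begin{remark}\label{rm:compare}
The lower bound can be written as
\[
\binom n2-\wsat(n,K_{s,t})\le(j+1)\left(s+t-1+\frac j2\right).
\]
In~\cite[Theorem 1.3]{AVZ}, the right-hand side is $4(s+t)-1$ for $j=2$, and $\frac{19}{12}(j+1)(s+t-1)$ for $3\le j\le\frac23(s+t)-\frac53$. Ours is smaller in both cases.

The upper bound on $\wsat(n,K_{s,t})$ stated there, for $2\le j<t-2$, is
\[
\binom n2-j(s+t-2)-2t+3=\binom{s+t-1}{2}+\binom{j+2}{2}+1-(t-s).
\]
By Theorem~\ref{th:3}, this bound is true for $t\le s+1$ and false for $t-s>\binom{j+2}{2}+1$. For example, at $(s,t,j)=(3,11,2)$ it gives $77$, while $\wsat(16,K_{3,11})\ge78$. We do not decide the intermediate range. The construction in~\cite{AVZ} fails for $t\ge j+4$ because it has $j+3$ pairwise non-adjacent vertices, and the first edge added between them cannot complete a copy of $K_{s,t}$.
\end{remark}

\section{Discussion and open questions}\label{sc:further}

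When $s<t$ and $\gcd(s,t)>1$, Theorem~\ref{th:2} leaves two possible values. Erasable graphs with $2s+2t-2$ edges were found by computer in~\cite{AVZ} for $(s,t)=(4,6),(6,8),(8,10)$. Such a graph exists whenever $t=s+2$. Take disjoint fans on $s+1$ and $s+2$ vertices and join them by two disjoint edges. Erase these two edges with the larger fan as a side, and then apply Claim~\ref{cl:fan} twice, starting with the smaller fan as $Z$. We do not know the answer for general $t$.

For fixed $s$ and $j$, Theorem~\ref{th:3} gives $\binom n2-\wsat(n,K_{s,t})=(j+1)t+O(1)$ as $t\to\infty$. So the weak conjecture of~\cite{AVZ}, which predicts $(j+2)t+O(1)$, does not hold as stated. Their strong conjecture says exactly that the upper bound in Theorem~\ref{th:3} is attained when $s=t$ and $2\le j\le s-3$. It would be interesting to know whether a version of~\eqref{eq:split} with $j$ closed vertices can prove this.

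\end{document}
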